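\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IK}{\mathbb{K}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\hY}{\widehat{\mathcal{Y}}}
\newcommand{\hZ}{\widehat{\mathcal{Z}}}
\newcommand{\hmu}{\hat{\mu}}
\newcommand{\ty}{\tilde{y}}
\newcommand{\tz}{\tilde{z}}
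\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rr}{\rightrightarrows}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Global Poisson groupoids and Poisson CGL extensions]{Global Poisson groupoids over mixed product Poisson structures and Poisson CGL extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
From two Poisson groupoids acted on by a double symplectic groupoid, Mouquin built a local Poisson groupoid over a mixed product Poisson structure, and deduced that generalised double Bruhat cells are Poisson groupoids. We prove that for complex Poisson Lie groups, complete or not, his local groupoid divided by a discrete group is always an open subset of a global Poisson groupoid. The latter is Hausdorff, symplectic or affine whenever the two factors are. We show by examples that the statement is false for real Poisson Lie groups, and that without the groupoid actions a holomorphic mixed product of integrable Poisson manifolds need not be integrable.

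As an application, we construct affine Poisson and symplectic groupoids over every integral Poisson CGL extension. This class contains the generalised Bruhat cells and their analogues for all symmetrisable generalised Cartan matrices.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathbf{G}$ be a complex semisimple Lie group with its standard Poisson structure and a maximal torus $T$. A finite sequence $\bfw$ of Weyl group elements determines a generalised Bruhat cell $\mathcal{O}^{\bfw}$, which is an affine space with a polynomial Poisson structure. It also determines a generalised double Bruhat cell $\mathbf{G}^{\bfw,\bfw}$, which has dimension $2\dim\mathcal{O}^{\bfw}+\dim T$ and is a single $T$-orbit of symplectic leaves. Extending \cite{LM2}, Mouquin proved in \cite{M} that $\mathbf{G}^{\bfw,\bfw}$ is a Poisson groupoid over $\mathcal{O}^{\bfw}$. Lu, Mouquin and Yu \cite{LMY} then showed that the leaf through the identity bisection is an algebraic symplectic groupoid, and \'Alvarez \cite{A1} described these groupoids by moduli spaces of flat bundles.

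The proof in \cite{M} rests on a general construction over mixed product Poisson structures. That construction produces only a \emph{local} groupoid, and the global groupoid $\mathbf{G}^{\bfw,\bfw}$ has to be known in advance. In this paper we make the construction global. This allows us to build groupoids like $\mathbf{G}^{\bfw,\bfw}$ when no group $\mathbf{G}$ is given.

\subsection{Poisson groupoids over mixed product Poisson structures}

Let $G$ and $G^*$ be dual Poisson Lie groups inside a Drinfeld double $D$, and let $\Gamma$ be their double symplectic groupoid. The input of \cite[Theorem 5.4]{M} consists of Poisson groupoids $\Y\rr Y$ and $\Z\rr Z$, morphisms $\Y\to G$ and $\Z\to G^*$, and twisted multiplicative Poisson actions of $\Gamma$ on both. The output is a local Poisson groupoid $\Y\times_{\mathcal L}\Z$ over the mixed product $Y\times Z$.

Suppose that $D$ is connected and complex, or more generally that $GG^*$ is dense in $D$. We show that $\Y$ and $\Z$ then extend canonically to Poisson groupoids $\hY\rr Y$ and $\hZ\rr Z$ with morphisms to $D$. Our first main result, Theorem \ref{thm-global}, says that
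\begin{equation}\label{intro-fibre}
\Y\bowtie\Z=\hY\times_D\hZ
\end{equation}
is a Poisson groupoid over the mixed product, and that its open part lying over $GG^*$ is the quotient of $\Y\times_{\mathcal L}\Z$ by the discrete group $G\cap G^*$. No completeness is assumed, and the source fibres need not be connected. If $\Y$ and $\Z$ are Hausdorff, symplectic or affine, so is $\Y\bowtie\Z$.

The closest earlier result is due to \'Alvarez \cite{A2}. Using a theory of shifted Lagrangian structures developed with Bursztyn and Cueca, he integrates the mixed product of two actions of a quasitriangular Lie bialgebra, under the assumption that Lu's Lie algebroids \cite{Lu} of both actions are integrable. The use of fibre products over $D$, as in \eqref{intro-fibre}, is theirs. What is new here is that the factors $\hY$ and $\hZ$ are constructed rather than assumed, that they may be built from arbitrary Poisson groupoids, and that the construction stays within affine varieties. For complete Poisson Lie groups, $\hZ$ reduces to a matched pair groupoid as in \cite[Section 8]{Lu}; see also \cite{FI}. In general we move finitely many elements into general position before multiplying them, in the manner of Weil \cite{W}.

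One might hope that a mixed product of integrable Poisson manifolds, along actions of Poisson Lie groups, is always integrable. Our second main result, Theorem \ref{thm-counter}, disproves this in two ways. In the real category, all the hypotheses of \cite{M} can hold, with $\Y$ and $\Z$ symplectic groupoids, while $Y\times Z$ is not integrable. In the complex category, $Y$ and $Z$ can be integrable while $Y\times Z$ is not. Hence neither the condition on $D$ nor the actions of $\Gamma$ can be omitted from Theorem \ref{thm-global}.

\subsection{Poisson groupoids over Poisson CGL extensions}

Poisson CGL extensions, introduced by Goodearl and Yakimov \cite{GY}, are polynomial Poisson structures on $\IC^m$ which are invariant under a torus $T$ and are built by adjoining one variable at a time. We call such an extension \emph{integral} if its defining data are rational and its Cartan numbers \eqref{eq-integral} are integers. Generalised Bruhat cells are examples \cite{EL}. So are the extensions which Lu and Matviichuk \cite{LMat} attach to arbitrary symmetrisable generalised Cartan matrices.

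Our third main result, Theorem \ref{thm-CGL}, extends the theorems of \cite{M} and \cite{LMY} quoted above to this whole class. Every integral Poisson CGL extension is the base of a smooth affine Poisson groupoid of dimension $2m+\dim T$. This groupoid is a single $T$-orbit of symplectic leaves, and its leaf through the identity bisection is an affine symplectic groupoid. Some arithmetic hypothesis is necessary (Example \ref{exa-CGL}). We do not know whether rationality alone would suffice.

\medskip

We fix conventions in \S\ref{sec-PL}. The groupoids $\hY$ and $\hZ$ are constructed in \S\ref{sec-action}, and $\Y\bowtie\Z$ in \S\ref{sec-global}. The counterexamples occupy \S\ref{sec-counter}. Poisson CGL extensions are treated in \S\ref{sec-CGL}, which does not depend on \S\ref{sec-counter}.

\subsection{Notation}

We work in either the smooth or the holomorphic category. We put $v\wedge w=v\otimes w-w\otimes v$ and $\pi^\sharp(\alpha)=\pi(\alpha,\cdot)$, and we sum over a repeated index $i$. If a Lie group acts on a manifold on the left or on the right, $xp$ or $px$ denotes the tangent vector at $p$ generated by an element $x$ of its Lie algebra.

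The source, target and identity bisection of a Lie groupoid are $\theta,\tau,\varepsilon$, and $ab$ is defined when $\tau(a)=\theta(b)$. Its Lie algebroid is $\ker\tau_*$ along the identity bisection, with anchor $\theta_*$. An \emph{affine groupoid} is a Lie groupoid in the category of smooth complex affine varieties. Poisson structures on affine groupoids are understood to be algebraic.

\section{Poisson Lie groups and mixed products}\label{sec-PL}

The material in this section is standard; see \cite{LM1, X}.

\subsection{Dual Poisson Lie groups}

Let $D$ be a Lie group whose Lie algebra $\fd$ has an $\Ad$-invariant non-degenerate symmetric form $\la\,,\ra$. Let $G,G^*\subset D$ be Lie subgroups whose Lie algebras $\g,\g^*$ are complementary and Lagrangian. Write $v=v_\g+v_{\g^*}$ for $v\in\fd$, let $(x_i)$ and $(\xi^i)$ be dual bases of $\g$ and $\g^*$, and put
$$
Q=G\cap G^*.
$$
The multiplication maps $G\times G^*\to GG^*$ and $G^*\times G\to G^*G$ are principal $Q$-coverings of open subsets of $D$.

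Let $\pi_D=\frac12(\Lambda^L-\Lambda^R)$, where $\Lambda=x_i\wedge\xi^i$. Both $G$ and $G^*$ are Poisson Lie subgroups of $(D,\pi_D)$. With $\pi_G=\pi_D|_G$ and $\pi_{G^*}=-\pi_D|_{G^*}$ they form a dual pair. For $v\in\fd$, let $v^L$ and $v^R$ be the left and right invariant $1$-forms equal to $\la v,\cdot\ra$ at $e$. Then
\begin{equation}\label{eq-piD}
\pi_D^\sharp(v^L)(d)=(\Ad_dv)_\g\,d-d\,v_\g=d\,v_{\g^*}-(\Ad_dv)_{\g^*}\,d.
\end{equation}
Exchanging $G$ with $G^*$ and negating $\la\,,\ra$ leaves $\pi_D$ unchanged. We refer to this operation as \emph{duality}.

\subsection{Mixed products and moment morphisms}

Let $\sigma$ be a left Poisson action of $(G^*,\pi_D)$ on $(Y,\pi_Y)$, and let $\lambda$ be a left Poisson action of $(G,\pi_D)$ on $(Z,\pi_Z)$. By \cite{LM1},
\begin{equation}\label{eq-mixed}
\pi_Y\bowtie\pi_Z=\pi_Y+\pi_Z+\sigma(\xi^i)\wedge\lambda(x_i)
\end{equation}
is a Poisson structure on $Y\times Z$, called the \emph{mixed product}. In \cite{LM1, M} it is written $\pi_Y\times_{(\rho,\lambda)}\pi_Z$, where $\rho=-\sigma$ is the corresponding right action of $(G^*,\pi_{G^*})$.

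Now let $\lambda$ be any left action of $G$ on a Poisson manifold $Z$, and let $\lambda^*:T^*Z\to\g^*$ be the transpose of the infinitesimal action. Let $(\Z,\pi_\Z)$ be a symplectic groupoid over $Z$ with connected source fibres. Its Lie algebroid is identified with $T^*Z$ by $\alpha\mapsto\pi_\Z^\sharp\theta^*\alpha$. A \emph{moment morphism} is a groupoid morphism $\mu:\Z\to G^*$ with differential $-\lambda^*$. For the following facts see \cite[Section 6]{X} and \cite{FI}.

\begin{lem}\label{lem-moment}
Let $G$ be connected. The action $\lambda$ is Poisson if and only if $-\lambda^*$ is a morphism of Lie algebroids. A moment morphism $\mu$ is a Poisson map to $(G^*,\pi_D)$, and for $x\in\g$ the map $(\theta,\mu,\tau):\Z\to Z\times G^*\times Z$ relates $\pi_\Z^\sharp(\mu^*x^R)$ to the vector field
$$
(z,u,z')\mapsto(xz,\;xu-ux',\;x'z'),\qquad x'=(\Ad_u^{-1}x)_\g.
$$
\end{lem}

The first component of this vector field comes from the right invariance of $\pi_\Z^\sharp\theta^*\alpha$, the third follows from the first by inversion, and the second is \eqref{eq-piD}.

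\section{Poisson actions of double symplectic groupoids}\label{sec-action}

\subsection{Twisted multiplicative actions}

The manifold
$$
\Gamma=\{(g,u,u',g')\in G\times G^*\times G^*\times G:\ gu=u'g'\}
$$
has a non-degenerate Poisson structure $\pi_\Gamma$ and two groupoid structures \cite{LW}. It is a symplectic groupoid over $(G,\pi_G)$ with source $g$ and target $g'$, and a symplectic groupoid over $(G^*,\pi_{G^*})$ with source $u$ and target $u'=gug'^{-1}$.

Let $\Z\rr Z$ be a Lie groupoid over a left $G$-manifold, and let $\mu:\Z\to G^*$ be a morphism. The set
$$
\E=\{(g,\tz,k)\in G\times\Z\times G:\ g\mu(\tz)k\in G^*\}
$$
is a $Q$-covering of an open subset of $G\times\Z$. A \emph{twisted multiplicative action} on $\Z$ is a map $\E\to\Z$, $(g,\tz,k)\mapsto g\tz k$, such that
\begin{gather}
\mu(g\tz k)=g\mu(\tz)k,\qquad\theta(g\tz k)=g\theta(\tz),\qquad\tau(g\tz k)=k^{-1}\tau(\tz),\label{eq-ax1}\\
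e\tz e=\tz,\qquad g'(g\tz k)k'=(g'g)\tz(kk'),\label{eq-ax2}\\
g_0(\tz_1\tz_2)g_2^{-1}=(g_0\tz_1g_1^{-1})(g_1\tz_2g_2^{-1}),\label{eq-ax3}
\end{gather}
whenever all terms are defined. Thus $\tz\lhd(g,u,u',g')=g\tz g'^{-1}$ is a right action of $\Gamma\rr G^*$. The action is \emph{Poisson} if $(\Z,\pi_\Z)$ is a Poisson groupoid, $\mu$ is a Poisson map to $(G^*,\pi_D)$, and the graph of $\lhd$ is coisotropic for $\pi_\Z\times\pi_\Gamma\times(-\pi_\Z)$. In that case, by \cite[\S3.4]{M},
\begin{equation}\label{eq-dressing}
\pi_\Z^\sharp(\mu^*x^R)(\tz)=\frac{d}{dt}\Big|_{t=0}\exp(tx)\,\tz\,k(t),\qquad x\in\g,
\end{equation}
where $k(t)$ is the curve through $e$ for which the right hand side is defined.

By duality one has the same notions for a groupoid $\Y\rr Y$ with a morphism to $G$, and we write $u\ty u'$ for the action. A pair $\Y,\Z$ of Poisson groupoids with twisted multiplicative Poisson actions is the setting of \cite[\S5.1]{M}.

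\subsection{A condition on the double}

We shall use the following condition.
\begin{itemize}
\item[$(*)$] For any $d_1,d_2,d_3\in D$ there are $g\in G$ and $u\in G^*$ such that all three $d_j$ lie in $gG^*G$ and in $uGG^*$.
\end{itemize}

\begin{lem}\label{lem-star}
Condition $(*)$ holds if $GG^*$ is dense in $D$. In particular it holds in the holomorphic category whenever $D$ is connected.
\end{lem}
\begin{proof}
If $GG^*$ is dense, choose a point $gu'$ in $GG^*\cap\bigcap_jd_jGG^*$. Then $d_j\in gu'G^*G=gG^*G$. Since $G^*G$ is also dense, $u$ is found in the same way.

If $D$ is complex and connected, the set of $d$ with $\g+\Ad_d\g^*=\fd$ is the complement of a proper analytic subset, so it is connected and dense. It is a disjoint union of open $(G,G^*)$-double cosets, and therefore equals $GG^*$.
\end{proof}

\subsection{The groupoid $\hZ$}

Assume $(*)$, and let $\Z$ carry a twisted multiplicative action. By \eqref{eq-ax2},
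$$
(g_1g,\ \tz,\ kg_2)\sim(g_1,\ g\tz k,\ g_2),\qquad(g,\tz,k)\in\E,\quad g_1,g_2\in G,
$$
is an equivalence relation on $G\times\Z\times G$. Let $\varpi:G\times\Z\times G\to\hZ$ be the quotient map. The group $G$ acts on both sides of $\hZ$. The map $\tz\mapsto\varpi(e,\tz,e)$ is injective, and we may write $\varpi(g,\tz,k)=g\tz k$ for all $g,k\in G$ without conflict of notation. The formulas \eqref{eq-ax1} then define maps $\hmu:\hZ\to D$ and $\theta,\tau:\hZ\to Z$, and $\hmu^{-1}(G^*)=\Z$.

\begin{pro}\label{pro-envelope}
The set $\hZ$ is a Lie groupoid over $Z$ containing $\Z$ as a subgroupoid. The map $\varpi$ is a submersion, $\hmu$ is a morphism, and
\begin{equation}\label{eq-bisection}
g(bb')=(gb)b',\qquad(bg^{-1})(gb')=bb',\qquad(bb')g=b(b'g)
\end{equation}
for $g\in G$ and composable $b,b'\in\hZ$. If $\Z$ is Hausdorff, so is $\hZ$. If $G,G^*\subset D$ are linear algebraic groups, $\Z$ is affine, and $\mu$ and the actions are algebraic, then $\hZ$ is affine.
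\end{pro}
\begin{proof}
Fix $g\in G$. The map $(\tz,k)\mapsto g\tz k$ induces a bijection
\begin{equation}\label{eq-chart}
(\Z\times G)/Q\longrightarrow\hmu^{-1}(gG^*G),
\end{equation}
where $q\in Q$ sends $(\tz,k)$ to $(\tz q,q^{-1}k)$. This action is free and proper, because it covers the deck action on $G^*\times G$. By $(*)$ the sets $gG^*G$ cover $D$. A transition map between two of the bijections \eqref{eq-chart} is obtained by locally factorising an element of $G^*G$ and applying the map $\E\to\Z$. Hence $\hZ$ is a manifold, and $\varpi,\theta,\tau$ are submersions. The charts are preimages of open subsets of $D$, so $\hZ$ is Hausdorff if $\Z$ is.

Let $\tau(b_1)=\theta(b_2)$. By $(*)$ there is $g_0\in G$ such that $\hmu(b_1)$ and $\hmu(b_1)\hmu(b_2)$ lie in $g_0G^*G$. Write these elements as $g_0u_1g_1^{-1}$ and $g_0u_1u_2g_2^{-1}$. Then
$$
b_1=g_0\tz_1g_1^{-1},\qquad b_2=g_1\tz_2g_2^{-1}
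$$
for composable $\tz_1,\tz_2\in\Z$, and we set $b_1b_2=g_0(\tz_1\tz_2)g_2^{-1}$. Any other such presentation has $\tz_j'=k_{j-1}\tz_jk_j^{-1}$, where $k_j=g_j'^{-1}g_j$, so it gives the same product by \eqref{eq-ax3}. Locally $g_0$ can be kept fixed while $g_1,g_2$ vary smoothly (holomorphically), so the product is smooth (holomorphic).

Applying $(*)$ to three partial products, one writes any composable triple as $b_j=g_{j-1}\tz_jg_j^{-1}$. Associativity then follows from that of $\Z$. By \eqref{eq-ax3} the element $g\varepsilon(z)g^{-1}\in\Z$ is idempotent, hence equal to $\varepsilon(gz)$. It follows that the $\varepsilon(z)$ are units in $\hZ$, and that $g_1\tz^{-1}g_0^{-1}$ is inverse to $g_0\tz g_1^{-1}$. The identities \eqref{eq-bisection} are immediate from the definition.

In the algebraic case $Q$ is finite, and the transition maps and structure maps are morphisms, since they become so on finite \'etale covers of the charts. Both $(\Z\times G)/Q$ and $gG^*G\cong(G^*\times G)/Q$ are affine. Hence $\hmu$ is an affine morphism to the affine variety $D$.
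\end{proof}

\begin{pro}\label{pro-envelope-Poisson}
Suppose that the action on $\Z$ is Poisson. Then $\pi_G\times\pi_\Z\times\pi_G$ descends along $\varpi$ to a Poisson structure $\hat\pi_\Z$, and $(\hZ,\hat\pi_\Z)$ is a Poisson groupoid over $(Z,\pi_Z)$. Both actions of $G$ and the map $\hmu:\hZ\to(D,\pi_D)$ are Poisson, and
\begin{equation}\label{eq-momZ}
\hat\pi_\Z^\sharp(\hmu^*v^L)(b)=(\Ad_dv)_\g\,b-b\,v_\g,\qquad v\in\fd,\quad d=\hmu(b).
\end{equation}
\end{pro}
\begin{proof}
Put $P=\pi_G\times\pi_\Z\times\pi_G$. For a local function $F$ on $\hZ$, the function
$$
(\tz,\ (g,u,u',g'),\ \tz')\longmapsto F(g\tz g'^{-1})-F(\tz')
$$
on $\Z\times\Gamma\times\Z$ vanishes on the graph of $\lhd$, and hence so does the bracket of two such functions. Since $\Gamma$ is a symplectic groupoid over $G$, the map $(g,u,u',g')\mapsto(g,g'^{-1})$ is Poisson. Therefore
$$
\varpi_*P(g,\tz,k)=\pi_\Z(g\tz k),\qquad(g,\tz,k)\in\E.
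$$
By multiplicativity of $\pi_G$, it follows that $\varpi_*P$ has the same value at equivalent points. Thus $P$ descends, and the two actions and $\hmu$ are Poisson.

The graph of the multiplication of $\hZ$ is the image under $\varpi^3$ of the manifold of all triples
$$
\big((g_0,\tz_1,g_1^{-1}),\ (g_1,\tz_2,g_2),\ (g_0,\tz_1\tz_2,g_2)\big).
$$
This manifold is the product of two diagonals, the graph of the inversion of $G$, and the graph of the multiplication of $\Z$. So it is coisotropic for $P\times P\times(-P)$, and its image is coisotropic too. Hence $\hZ$ is a Poisson groupoid. It induces $\pi_Z$ on its base because $\Z$ is a Poisson submanifold.

For $b\in\Z$, formula \eqref{eq-momZ} is \eqref{eq-dressing} with $x=(\Ad_dv)_\g$. In general let $b=g\tz k$ and $u=\mu(\tz)$. The components of $\varpi^*\hmu^*v^L$ are $(\Ad_{uk}v)^L$, $\mu^*(\Ad_kv)^L$ and $v^L$. Apply \eqref{eq-piD} to the first and third, and the case just proved to the second. The resulting sum telescopes to \eqref{eq-momZ}.
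\end{proof}

By duality, $\Y$ extends to a Poisson groupoid $(\hY,\hat\pi_\Y)$ with two actions of $G^*$, and
\begin{equation}\label{eq-momY}
\hat\pi_\Y^\sharp(\hmu^*v^L)(a)=a\,v_{\g^*}-(\Ad_dv)_{\g^*}\,a,\qquad a\in\hY,\quad d=\hmu(a).
\end{equation}

\section{Poisson groupoids over mixed product Poisson structures}\label{sec-global}

Assume $(*)$. Let $\Y\rr Y$ and $\Z\rr Z$ be Poisson groupoids with morphisms $\mu_\Y:\Y\to G$ and $\mu_\Z:\Z\to G^*$, and with twisted multiplicative Poisson actions. In our notation, the local Poisson groupoid $\Y\times_{\mathcal L}\Z$ of \cite{M} is the Poisson manifold $\Y\times\Z$ with the product
\begin{equation}\label{eq-local}
(\ty_1,\tz_1)(\ty_2,\tz_2)=\big(\ty_1(u_1\ty_2u^{-1}),\ (g^{-1}\tz_1g_2)\tz_2\big).
\end{equation}
Here $g_j=\mu_\Y(\ty_j)$, $u_j=\mu_\Z(\tz_j)$, and $u_1g_2=gu$ is the factorisation given by the local dressing actions.

Equip $\hY\times\hZ$ with the bivector field
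$$
\Pi(a,b)=\hat\pi_\Y(a)+\hat\pi_\Z(b)+(\xi^ia)\wedge(x_ib)-(a\xi^i)\wedge(bx_i).
$$
It is a Poisson structure, being the mixed product \eqref{eq-mixed} for the two-sided actions of $G^*\times G^*$ and $G\times G$, with the form negated on the second factor of $\fd\oplus\fd$. Put
$$
\Y\bowtie\Z=\{(a,b)\in\hY\times\hZ:\ \hmu_\Y(a)=\hmu_\Z(b)\},
$$
and let $\mu:\Y\bowtie\Z\to D$ be the common value.

\begin{thm}\label{thm-global}
Assume $(*)$, which is automatic if $D$ is connected and the data are holomorphic.

1) The set $\Y\bowtie\Z$ is a Lie subgroupoid and a Poisson submanifold of $(\hY\times\hZ,\Pi)$. It is a Poisson groupoid over $(Y\times Z,\ \pi_Y\bowtie\pi_Z)$, and $\mu$ is a morphism of Poisson groupoids to $(D,\pi_D)$.

2) The map
$$
\kappa:\Y\times_{\mathcal L}\Z\to\Y\bowtie\Z,\qquad\kappa(\ty,\tz)=\big(\ty\,\mu_\Z(\tz),\ \mu_\Y(\ty)\,\tz\big),
$$
is a morphism of local Poisson groupoids. It is a principal $Q$-covering of the open set $\mu^{-1}(GG^*)$.

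3) If $\Y$ and $\Z$ are Hausdorff, or symplectic groupoids, then so is $\Y\bowtie\Z$. If they are affine and the remaining data are algebraic, as in Proposition \ref{pro-envelope}, then $\Y\bowtie\Z$ is affine.
\end{thm}
\begin{proof}
Write $\G=\Y\bowtie\Z$.

1) The left actions preserve $\tau$-fibres. At a point over $d$, the images of the tangent spaces to the $\tau$-fibres of $\hY$ and $\hZ$ therefore contain $\g^*d$ and $\g d$, and so are transverse. Hence $\G$ is a closed submanifold on which $\tau$ is a submersion, and it is a Lie subgroupoid.

The conormal space of $\G$ consists of the covectors $\hmu_\Y^*v^L-\hmu_\Z^*v^L$, with $v\in\fd$. By \eqref{eq-momZ}, \eqref{eq-momY} and the definition of $\Pi$, both $\Pi^\sharp(\hmu_\Y^*v^L)$ and $\Pi^\sharp(\hmu_\Z^*v^L)$ are equal at $(a,b)\in\G$ to
$$
\big(a\,v_{\g^*}-(\Ad_dv)_{\g^*}\,a,\ \ (\Ad_dv)_\g\,b-b\,v_\g\big).
$$
So $\G$ is a Poisson submanifold, and $\mu$ is Poisson because $\hmu_\Z$ is.

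For $\alpha\in T_a^*\hY$ define $l\alpha,r\alpha\in\g$ by $\la l\alpha,\xi\ra=\alpha(\xi a)$ and $\la r\alpha,\xi\ra=\alpha(a\xi)$. Define $l\beta,r\beta\in\g^*$ for $\beta\in T_b^*\hZ$ in the same way. Then
\begin{equation}\label{eq-cross}
\Pi(\alpha,\beta)=\la l\alpha,l\beta\ra-\la r\alpha,r\beta\ra.
\end{equation}
If $(\alpha_1,\alpha_2,\alpha_3)$ is conormal to the graph of the multiplication of $\hY$, then \eqref{eq-bisection} gives
$$
l\alpha_1=-l\alpha_3,\qquad r\alpha_1=l\alpha_2,\qquad r\alpha_2=-r\alpha_3.
$$
The same relations hold for a conormal vector $(\beta_1,\beta_2,\beta_3)$ in the case of $\hZ$. Hence
$$
\Pi(\alpha_1,\beta_1)+\Pi(\alpha_2,\beta_2)-\Pi(\alpha_3,\beta_3)=0.
$$
With Proposition \ref{pro-envelope-Poisson}, this shows that $(\hY\times\hZ,\Pi)$ is a Poisson groupoid. The graph of its multiplication meets the Poisson submanifold $\G^3$ cleanly in the graph of the multiplication of $\G$, which is therefore coisotropic in $\G^3$. Since $\theta$ is equivariant for the left actions and invariant under the right ones, $\theta_*\Pi$ is \eqref{eq-mixed}.

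2) If $\mu(a,b)=gu$, then $au^{-1}\in\Y$, $g^{-1}b\in\Z$ and $\kappa(au^{-1},g^{-1}b)=(a,b)$. Thus $\kappa$ is the pullback along $\mu$ of the covering $G\times G^*\to GG^*$. It preserves units, and by \eqref{eq-bisection} it sends \eqref{eq-local} to
$$
\big((\ty_1u_1)(\ty_2u_2),\ (g_1\tz_1)(g_2\tz_2)\big)=\kappa(\ty_1,\tz_1)\,\kappa(\ty_2,\tz_2).
$$

Each component of $\kappa$ is Poisson, because $\mu_\Y$, $\mu_\Z$ and the actions are. It remains to compare the cross terms. Let $g=\mu_\Y(\ty)$ and $u=\mu_\Z(\tz)$, and let $\alpha,\beta$ be covectors at $\ty u$ and $g\tz$. The $\Z$-component of $\kappa^*\alpha$ is $\mu_\Z^*(r\alpha)^L$, and the $\Y$-component of $\kappa^*\beta$ is $\mu_\Y^*(l\beta)^R$. Put $v=\Ad_u(r\alpha)$ and $w=\Ad_g^{-1}(l\beta)$. By \eqref{eq-momY} and \eqref{eq-momZ},
\begin{align*}
(\pi_\Y\times\pi_\Z)(\kappa^*\alpha,\kappa^*\beta)
&=-\alpha\big(\ty\,w_{\g^*}u-(l\beta)\ty u\big)+\beta\big(g\,v_\g\tz-g\tz(r\alpha)\big)\\
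&=-\la v,w_{\g^*}\ra+\la l\alpha,l\beta\ra+\la v_\g,w\ra-\la r\alpha,r\beta\ra.
\end{align*}
The first and third terms cancel, leaving \eqref{eq-cross}.

3) The Hausdorff and affine cases follow from Proposition \ref{pro-envelope}. If $\Y$ and $\Z$ are symplectic groupoids, then by 2) one has $\dim\G=2\dim(Y\times Z)$, and $\Pi|_\G$ is non-degenerate along the identity bisection. The map $\Pi^\sharp:T^*\G\to T\G$ is a morphism of VB-groupoids \cite{MX}. It is bijective on the side bundles and on the cores, hence everywhere.
\end{proof}

\begin{exa}
We indicate how generalised double Bruhat cells fit in. Let $B,B_-\subset\mathbf G$ be opposite Borel subgroups. They form a dual pair in $D=\mathbf G\times T$, and we write $p:D\to\mathbf G$ for the projection. In \cite[\S7]{M}, $\mathcal O^\bfu$ is parametrised by a set of tuples $c$ of elements of $\mathbf G$. With $\underline c$ denoting the product of the entries of $c$,
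$$
\mathbf G^{\bfu,\bfu}\cong\{(c,b,b_-,c'):\ b\in B,\ b_-\in B_-,\ \underline c\,b=b_-\underline{c'}\}.
$$
Take $\Y=\mathbf G^{\bfu,\bfu}$ and $\Z=\mathbf G^{\bfv,\bfv}$, with the actions of \cite[\S8]{M}. The formulas for these actions make sense for arbitrary $d\in D$ in place of the moment map, and give
\begin{align*}
\hY&=\{(c_1,d,b_-,c_1'):\ \underline{c_1}\,p(d)=b_-\underline{c_1'}\},\\
\hZ&=\{(c_2,b,d,c_2'):\ \underline{c_2}\,b=p(d)\,\underline{c_2'}\}.
\end{align*}
Eliminating $p(d)$ identifies $\Y\bowtie\Z$ with $\mathbf G^{\bfw,\bfw}\times T$, where $\bfw=(\bfu,\bfv)$. The projection to $\mathbf G^{\bfw,\bfw}$ composed with $\kappa$ is the Poisson concatenation map of \cite[\S9.2]{M}. As $\kappa$ has dense image here, the projection is Poisson, and one recovers \cite[Theorem 9.6]{M}.
\hfill$\diamond$
\end{exa}

\section{Non-integrable mixed product Poisson structures}\label{sec-counter}

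This section is devoted to the proof of the following theorem.

\begin{thm}\label{thm-counter}
1) There are connected real Lie groups $G,G^*\subset D$, and Hausdorff symplectic groupoids $\Y\rr Y$ and $\Z\rr Z$ with twisted multiplicative Poisson actions, such that $\pi_Y\bowtie\pi_Z$ is not integrable. In particular, no Lie groupoid agrees with $\Y\times_{\mathcal L}\Z$ near the identity bisection.

2) There are connected complex Lie groups $G,G^*\subset D$, and holomorphic Poisson actions of $G^*$ and $G$ on integrable holomorphic Poisson manifolds $Y$ and $Z$, such that $\pi_Y\bowtie\pi_Z$ is not integrable.
\end{thm}

We use the criterion of Crainic and Fernandes \cite{CF}. The monodromy group of a regular Poisson manifold at a point consists of the transverse derivatives of the symplectic areas of leafwise spheres through that point. The manifold is integrable if and only if these groups are locally uniformly discrete. A holomorphic Poisson manifold is integrable if and only if its real part is \cite{LSX}.

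\subsection{A cotangent model}

Let $\IK$ be $\IR$ or $\IC$. Let $H$ be a connected Lie group over $\IK$, with closed connected subgroups $A,B$ such that $\h=\fa\oplus\fb$. Let $\fa^0,\fb^0\subset\h^*$ be the annihilators. Put
$$
D=\h^*\rtimes H,\qquad G=\fa^0\rtimes A,\qquad G^*=\fb^0\rtimes B,
$$
with the canonical form on $\fd$, and write $d\mapsto\bar d$ for the projections $D\to H$ and $\fd\to\h$. The groups $G$ and $G^*$ act by left multiplication on
$$
Z_0=\fa^0\times H\subset D\qquad\text{and}\qquad Y=\fb^0\times H\subset D
$$
respectively. Consider the groupoid
$$
\Z_0=\{(z,u,z')\in Z_0\times G^*\times Z_0:\ \bar z=\bar u\,\bar z'\}\rr Z_0,\qquad\mu(z,u,z')=u,
$$
with the twisted multiplicative action $g(z,u,z')k=(gz,\,guk,\,k^{-1}z')$. Define $\Y\rr Y$ dually.

\begin{lem}\label{lem-cotangent}
1) The groupoids $\Z_0$ and $\Y$ are symplectic groupoids, and the actions on $Z_0$ and $Y$ are Poisson. The leaves of $Z_0$ are the sets $\fa^0\times Bh$.

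2) The leaves of the mixed product $Y\times Z_0$ are the fibres of $(y,z)\mapsto\bar y^{-1}\bar z$. Each is diffeomorphic to $\h^*\times H$.

3) If both groupoid structures on $\Gamma$ have connected source fibres, then the twisted multiplicative actions on $\Z_0$ and $\Y$ are Poisson.
\end{lem}
\begin{proof}
In 1) and 3) it suffices by duality to treat $\Z_0$.

1) Write $z=(p,h)$, $u=(\eta,b)$ and $z'=(p',h')$. The $1$-form
$$
\Theta=\la\eta-p,\ dh\,h^{-1}\ra+\la p',\ dh'\,h'^{-1}\ra
$$
is multiplicative, because $\la\Ad_b^*\eta',dh\,h^{-1}\ra=\la\eta',dh'\,h'^{-1}\ra$ for $\eta'\in\fb^0$ and $h=bh'$. Here $\Ad^*$ is the left coadjoint action. The form $\Theta$ identifies $\Z_0$ with the cotangent bundle of $\{(h,h'):hh'^{-1}\in B\}$, and becomes the tautological form. So $\Z_0$ is a symplectic groupoid. We choose the sign for which fibrewise linear functions generate cotangent lifts.

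The Hamiltonian vector field of a function $F(h)$ has $\dot b=0$ and $\dot\eta-\dot p=-dF$, in the right trivialisation. That of $F=\la p,v\ra$, with $v\in\fb$, generates the lift of $(h,h')\mapsto(\exp(-tv)h,h')$. At a unit it therefore has $\dot b=-v$ and $\dot\eta-\dot p=\ad_v^*p$. In both cases, pairing $(\dot\eta,\dot b)$ with $\fa$ and with $\fa^0$ gives $\dot u=-\lambda^*dF$. Thus $\mu$ is a moment morphism, and the action on $Z_0$ is Poisson by Lemma \ref{lem-moment}. The leaves are the orbits of $\Z_0$.

2) By 1) and \eqref{eq-mixed}, the vector $(\pi_Y\bowtie\pi_{Z_0})^\sharp(\alpha,\beta)$ projects to $(\bar w\bar y,\,\bar w\bar z)$ on $H\times H$, where $w=\sigma^*\alpha-\lambda^*\beta\in\fd$. Hence $\bar y^{-1}\bar z$ is constant on leaves. One has $\bar w=0$ for the differentials of functions of $(\bar y,\bar z)$, while $\bar w$ runs through $\h$ for the differentials of linear functions on $\fb^0\oplus\fa^0=\h^*$. On a fibre $\h^*\times H$, the matrix of the bivector thus has a zero diagonal block and invertible off-diagonal blocks, so it is non-degenerate.

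3) The map $(\theta,\mu,\tau)$ is an embedding, so Lemma \ref{lem-moment} gives \eqref{eq-dressing}. The graph of $\lhd$ is an action groupoid over $\Z_0$. The symplectic form of $\pi_{\Z_0}\times\pi_\Gamma\times(-\pi_{\Z_0})$ restricts to a closed multiplicative form on it, and \eqref{eq-dressing} says that this form vanishes at the units. Such a form on a groupoid with connected source fibres is zero \cite[Section 3]{BCWZ}. By a dimension count the graph is Lagrangian.
\end{proof}

\subsection{An open subset of a product}

Let $S=\{s\in\IK^3:s\cdot s=1\}$, with the invariant symplectic form $\omega$ normalised by $\int_{S^2}\omega=1$. Let $r:S\to S^2$ be the deformation retraction $s\mapsto\operatorname{Re}s/|\operatorname{Re}s|$. Let $W=S\times\IK$ be the Poisson manifold with leaves $(S\times\{t\},\,e^{t^2}\omega)$. This is a classical non-integrable example (see \cite{CF}), and we let $G$ act on it trivially.

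Choose a metric on $X=A\backslash H$ and a smooth map $f:S^2\to X$ which lifts to $\tilde f:S^2\to H$. Put
\begin{align*}
M&=\{(x,s)\in X\times S^2:\ \dist(x,f(s))<1\},\\
Z&=\{(z,s,t)\in Z_0\times W:\ (A\bar z,\,r(s))\in M\}.
\end{align*}
Then $Z$ is open and $G$-invariant in $Z_0\times W$.

\begin{lem}\label{lem-nonint}
The mixed product $Y\times Z$ is not integrable.
\end{lem}
\begin{proof}
It is an open subset of the regular Poisson manifold $(Y\times Z_0)\times W$. For every $t$, the sphere
$$
s\mapsto\big((0,\tilde f(s)),\ (0,\tilde f(s)),\ s,\ t\big),\qquad s\in S^2,
$$
lies in a leaf of $Y\times Z$, by Lemma \ref{lem-cotangent}. Since $\pi_2(H)=0$, the area of this sphere and of all nearby leafwise spheres is given by the function $e^{t^2}$. Its differential is non-zero for $t\neq0$ and tends to zero with $t$. So the monodromy groups are not uniformly discrete near $t=0$.
\end{proof}

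It remains to choose $H$ and $f$ so that no leaf of $Z$ contains a sphere of non-zero area.

\subsection{The real example}

Let $H$ be the product of three copies of the universal cover of $SL_2(\IR)$. In each factor let $\fa$ consist of the upper triangular matrices and $\fb$ of the strictly lower triangular ones. Angle coordinates identify $X$ with $\IR^3$, so that each coset $Bh$ projects into a cube of side less than $4$. Take the Euclidean metric and $f(s)=10s$. This map lifts to $H$ because $A$ is contractible.

\begin{proof}[Proof of Theorem \ref{thm-counter}, 1)]
Here $Q=\{e\}$, and $gu\in G^*G$ if and only if, in each factor, the upper left entry of the image of $\bar g\bar u$ in $SL_2(\IR)$ is positive. This entry is $a_{11}+a_{12}b_{21}$, where $a_{11}>0$. For fixed $g$, or for fixed $u$, the condition defines a convex set. So Lemma \ref{lem-cotangent}, 3) applies.

For an open hemisphere $U\subset S^2$, the source simply connected symplectic groupoid of $U\times\IR\subset W$ is a principal $\IR$-bundle over $U\times U\times\IR$. Intersections of hemispheres are convex, so these groupoids agree canonically on overlaps. They glue to a Hausdorff symplectic manifold $\mathcal W$ over $\{(s,s',t):s\neq-s'\}$. This is a local groupoid of the kind studied in \cite{FM}.

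Let $\Z$ be the open set of elements of $\Z_0\times\mathcal W$ whose source and target lie in $Z$. If $(z,s,t)$ and $(z',s',t)$ belong to $Z$ and $\bar z'\in B\bar z$, then
$$
10\,|s-s'|<2+4\sqrt3<10.
$$
Hence every composable string in $\Z$ lies over a single hemisphere, where $\mathcal W$ is a groupoid. It follows that $\Z$ is a Hausdorff symplectic groupoid over $Z$. Since $Z$ is $G$-invariant, the twisted multiplicative Poisson action on the factor $\Z_0$ restricts to $\Z$. Now apply Lemma \ref{lem-nonint}.
\end{proof}

\subsection{The holomorphic example}

Let $H=SL_2(\IC)$, with $A$ upper triangular and $B$ lower unipotent. Give $X=\IP^1$ a round metric in which $0$ and $\infty$ are antipodal and at distance $3$. Cut $S^2$ into two open caps and a closed band. Let $f$ map one cap diffeomorphically onto $\IP^1\setminus\{\infty\}$ preserving orientation, the other diffeomorphically onto $\IP^1\setminus\{0\}$ reversing orientation, and the band onto an arc from $\infty$ to $0$. Then $f$ has degree zero, so it lifts to $H$.

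\begin{proof}[Proof of Theorem \ref{thm-counter}, 2)]
By Lemmas \ref{lem-cotangent} and \ref{lem-nonint}, we only have to show that $Z$ is integrable.

The manifold $M$ retracts onto the graph of $f$, which generates $H_2(M)$. Let $x\in\IP^1$. The closed unit disc about $x$ misses $0$ or $\infty$. So the preimage under $f$ of the open unit disc has a component $U$, lying in a cap, which is mapped diffeomorphically onto that disc. The oriented surface $\{x\}\times U$ is a closed subset of $M$, and it meets the graph transversally in one point. Therefore every $2$-cycle in $M$ which avoids $\{x\}\times S^2$ is null-homologous.

A leaf of $Z$ is contained in some $(\fa^0\times Bh)\times S\times\{t\}$, and the image of $Bh$ in $\IP^1$ misses a point. A sphere in this leaf thus projects to a null-homologous sphere in $M$, and hence in $S$. Since $\fa^0\times Bh$ is contractible, its area is zero. All monodromy groups of $Z$ vanish, so $Z$ is integrable.
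\end{proof}

\section{Poisson groupoids over Poisson CGL extensions}\label{sec-CGL}

\subsection{Integral Poisson CGL extensions}

Let $\pi$ be a polynomial Poisson structure on $\IC^m$, and let a complex torus $T$ act on $\IC^m$ preserving $\pi$. Write $\partial_h$ for the vector field generated by $h\in\ft$, and suppose that $\partial_hz_j=\chi_j(h)z_j$ for the coordinates $z_j$. Following \cite{GY}, $(\IC^m,\pi)$ is a \emph{Poisson CGL extension} if for each $j$ there are an element $h_j\in\ft$ with $\chi_j(h_j)\neq0$, and a locally nilpotent derivation $\delta_j$ of $\IC[z_1,\ldots,z_{j-1}]$, such that
\begin{equation}\label{eq-CGL}
\{z_j,F\}=z_j\,\partial_{h_j}F+\delta_jF,\qquad F\in\IC[z_1,\ldots,z_{j-1}].
\end{equation}
We call it \emph{integral} if the $h_j$ can be chosen in the rational span of the cocharacters of $T$, in such a way that
\begin{equation}\label{eq-integral}
\frac{\chi_j(h_l)+\chi_l(h_j)}{\chi_j(h_j)}\in\IZ,\qquad1\leq j,l\leq m.
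\end{equation}

\begin{exa}\label{exa-CGL}
In \cite[\S1.5]{LMat}, Poisson CGL extensions \emph{of Cartan type} are attached to any sequence of simple roots of a symmetrisable generalised Cartan matrix. There the $\chi_j$ are real roots and $\chi_j(h_l)=\la\chi_j,\chi_l\ra$. The numbers \eqref{eq-integral} are the integers $2\la\chi_j,\chi_l\ra/\la\chi_j,\chi_j\ra$, so these extensions are integral. In finite type they include all generalised Bruhat cells, with the invariant form normalised by an integral symmetriser \cite{EL, LMat}.

On the other hand, the brackets $\{z_2,z_1\}=0$, $\{z_3,z_1\}=\sqrt2\,z_1z_3$ and $\{z_3,z_2\}=z_2z_3$ define a Poisson CGL extension whose generic leaves are Zariski dense surfaces in $\IC^3$. It has no algebraic symplectic groupoid.
\hfill$\diamond$
\end{exa}

\begin{thm}\label{thm-CGL}
Let $(\IC^m,\pi)$ be an integral Poisson CGL extension. After replacing $T$ by an isogenous torus, there is an affine Poisson groupoid over $(\IC^m,\pi)$ of dimension $2m+\dim T$, with connected source fibres, which is a single $T$-orbit of symplectic leaves. Its leaf through the identity bisection is an affine symplectic groupoid over $(\IC^m,\pi)$.
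\end{thm}

The proof reads \eqref{eq-CGL} as a mixed product of $\IC$ with $\IC^{j-1}$, as is done for Bott--Samelson cells in \cite{EL}. The Poisson Lie group changes with $j$, so we first show that the required twisted multiplicative actions exist automatically.

\subsection{Existence of twisted multiplicative actions}

Let $G,G^*\subset D$ be connected complex linear algebraic groups, so that $(*)$ holds and $Q$ is finite. Let $Z$ be a smooth connected affine Poisson variety with an algebraic Poisson action $\lambda$ of $G$. A \emph{$G$-model} of $Z$ is an affine groupoid $\Z\rr Z$, with an algebraic morphism $\mu:\Z\to G^*$ and a right action of $Q$ on the variety $\Z$, such that the following hold for $J=(\theta,\mu,\tau)$.
\begin{itemize}
\item[(a)] The Lie algebroid of $\Z$ is isomorphic to $T^*Z$ as a vector bundle, in such a way that $(\theta_*,\mu_*)=(\pi_Z^\sharp,-\lambda^*)$.
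\item[(b)] There is a non-empty Zariski open set $Z'\subset Z$ over which $\mu$ is injective on isotropy groups. Equivalently, $J$ is injective on $\theta^{-1}(Z')$.
\item[(c)] One has $J(\tz q)=(\theta(\tz),\,\mu(\tz)q,\,q^{-1}\tau(\tz))$, and $Q$ acts transitively on the components of each $\theta$-fibre.
\end{itemize}
The map $(\pi_Z^\sharp,-\lambda^*)$ is injective over $Z'$, and it preserves both Lie algebroid brackets. So the isomorphism in (a) is one of Lie algebroids. Let $\Sigma$ be the source simply connected symplectic groupoid of $Z$, and let $\Z^0\subset\Z$ be the Zariski open subgroupoid formed by the identity components of the $\theta$-fibres. We obtain a surjective morphism $p:\Sigma\to\Z^0$ which is a local biholomorphism, and $\mu\circ p$ is a moment morphism.

\begin{pro}\label{pro-lift}
Every $G$-model carries an algebraic twisted multiplicative action extending the action of $Q$. The groupoid $\hZ$ has connected source fibres.
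\end{pro}
\begin{proof}
We must lift through $J$ the map
$$
\Phi:\E\to Z\times G^*\times Z,\qquad\Phi(g,\tz,k)=\big(g\theta(\tz),\ g\mu(\tz)k,\ k^{-1}\tau(\tz)\big).
$$
We use the following consequence of (b). Two continuous maps $\phi_1,\phi_2$ into $\Z$ coincide if $J\phi_1=J\phi_2$ and $\theta\phi_1$ is an open map. Indeed they agree on the dense set $(\theta\phi_1)^{-1}(Z')$, and $\Z$ is Hausdorff.

In particular, the local holomorphic lifts of $\Phi$ glue to a lift $\phi$ on a largest open set $\E'\subset\E$. By Lemma \ref{lem-moment}, the local flows on $\Sigma$ of the vector fields in \eqref{eq-dressing} provide lifts near $(e,\tz,e)$, for all $\tz\in\Z^0$. Local lifts can be composed as in \eqref{eq-ax2} and multiplied as in \eqref{eq-ax3}, using local sections of the submersions given by composition and multiplication. So $\E'$ is closed under both operations.

Consider the set of $(g,z)\in G\times Z$ with $(g,\varepsilon(z),g^{-1})\in\E'$. On it, $\phi$ equals $\varepsilon(gz)$ by uniqueness. It is thus a neighbourhood of the units of the action groupoid $G\times Z$ which is closed under products. Since $G$ is connected, it is all of $G\times Z$.

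Next, $\E$ is a Lie groupoid over $G\times Z$ for the product
$$
(g_0,\tz_1,g_1^{-1})(g_1,\tz_2,g_2^{-1})=(g_0,\tz_1\tz_2,g_2^{-1}).
$$
We have just seen that $\E'$ contains its units. Being open and closed under products, $\E'$ contains the identity component of each source fibre. The source fibre over $(g,z)$ is a principal $Q$-covering of
$$
\{\tz\in\theta^{-1}(z):\ g\mu(\tz)\in G^*G\}.
$$
The part of this set lying in $\Z^0$ is Zariski open in an irreducible variety, hence connected. By (c), the transformations
$$
(g,\tz,k)\mapsto(g,\ \tz q_1,\ q_1^{-1}kq_2),\qquad q_1,q_2\in Q,
$$
therefore act transitively on the components of the source fibre. They also preserve $\E'$, again by (c). Hence $\E'=\E$.

The identities \eqref{eq-ax2} and \eqref{eq-ax3}, and the compatibility with the action of $Q$, follow from uniqueness. Where $g\theta(\tz)\in Z'$, the graph of $\phi$ is defined by the algebraic equation $J\phi=\Phi$. So $\phi$ is rational and holomorphic, hence regular.

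Finally, a source fibre of $\hZ$ is covered by its intersections with the charts \eqref{eq-chart}. Each of these is connected by (c), and each contains the unit.
\end{proof}

\subsection{Adjoining one variable}

Let $(\IC^m,\pi)$ be an integral Poisson CGL extension. Equip $\ft_D=\ft\oplus\ft^*$ with its canonical form, and put $\beta_j=h_j+\chi_j$. The numbers \eqref{eq-integral} are $2\la\beta_j,\beta_l\ra/\la\beta_j,\beta_j\ra$. Let $P\subset\ft_D$ be generated by the $\beta_j$ and by a sufficiently divisible multiple of the sum of the character and cocharacter lattices of $T$. Then $P$ is a full rational lattice, and $2\la\beta_j,P\ra/\la\beta_j,\beta_j\ra\subset\IZ$ for all $j$.

Let $T_D$ be the torus with Lie algebra $\ft_D$ and character lattice $\la P,\cdot\ra$. We replace $T$ by the subtorus of $T_D$ with Lie algebra $\ft$. It still acts on $\IC^m$, since $\la\beta_j,\cdot\ra$ restricts to $\chi_j$. Let $T^*$ be the subtorus with Lie algebra $\ft^*$, and let $Q=T\cap T^*$. By a $T$-model we mean a model for $T,T^*\subset T_D$.

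Fix $j$, and write $\beta=\beta_j$ and $Z=\IC^{j-1}$. Let $D$ be the connected reductive group with maximal torus $T_D$, roots $\pm\la\beta,\cdot\ra$ and coroots $\pm2\beta/\la\beta,\beta\ra$. The form on $\ft_D$ extends to an invariant form on $\fd$, with root vectors $E_\pm$ satisfying
$$
[E_+,E_-]=\beta,\qquad\la E_+,E_-\ra=1.
$$
Let $N_\pm$ be the root subgroups, and put
$$
G=TN_-,\qquad G^*=T^*N_+.
$$
Their Lie algebras are complementary and Lagrangian, and $G\cap G^*=Q$. The cobracket of $\g$ vanishes on $\ft$ and sends $E_-$ to $h_j\wedge E_-$. The $T$-invariance of \eqref{eq-CGL} and the Jacobi identity give
$$
[\partial_h,\delta_j]=\chi_j(h)\delta_j,\qquad[\delta_j,\pi_Z]=\partial_{h_j}\wedge\delta_j.
$$
Since $\delta_j$ is locally nilpotent, $\lambda(h)=\partial_h$ and $\lambda(E_-)=\delta_j$ define an algebraic Poisson action of $G$ on $Z$. We write $\lambda_T$ for its restriction to $T$.

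\begin{lem}\label{lem-extend}
If $(\Z,\nu)$ is a $T$-model of $Z$, then $\nu:\Z\to T^*$ lifts to a morphism $\mu:\Z\to G^*$ which makes $\Z$ a $G$-model.
\end{lem}
\begin{proof}
Let $\tilde\mu:\Sigma\to G^*$ be the moment morphism for $G$. Its $T^*$-component is $\nu\circ p$. The action of $T$ lifts to $\Sigma$, and $\tilde\mu$ is equivariant for conjugation. So $(t,\tz)\mapsto t\tilde\mu(\tz)$ is a morphism from the semidirect product groupoid $T\ltimes\Sigma$ to $T_DN_+$. Through it, $T\ltimes\Sigma$ acts on the affine line $T_DN_+/T_D\cong N_+$.

The isotropy algebra of $T\ltimes\Sigma$ at $z$ is
$$
\fk_z=\{(h,\alpha)\in\ft\oplus T_z^*Z:\ \partial_h(z)+\pi_Z^\sharp\alpha=0\},
$$
of dimension at least $\dim\ft$. The homomorphism $\fk_z\to\ft_D$, $(h,\alpha)\mapsto h-\lambda_T^*\alpha$, has isotropic image, because $\alpha(\partial_h)=-\pi_Z(\alpha,\alpha)=0$. It is injective on an invariant Zariski open set $Z_1$, which is non-empty by (b).

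For $z\in Z_1$, the algebra $\fk_z$ is thus abelian with Lagrangian image. As $\la\beta,\beta\ra\neq0$, the root does not vanish on this image. So $\fk_z$ acts on $N_+$ by commuting affine vector fields which are not all translations, and they have a unique common zero $n(z)$. The map $n:Z_1\to N_+$ is algebraic. By uniqueness it is equivariant under $T\ltimes\Sigma$, which means that
$$
n(tz)=t\,n(z)\,t^{-1},\qquad\tilde\mu=(n\circ\theta)\,(\nu\circ p)\,(n\circ\tau)^{-1}.
$$
(The map $n$ is a geometric form of the element of \cite{GY} which makes $\delta_j$ inner.)

Define a rational map on $\Z$ by $\mu=(n\circ\theta)\,\nu\,(n\circ\tau)^{-1}$. Since $\mu\circ p=\tilde\mu$, it is regular on $\Z^0$. Since $\mu(\tz q)=\mu(\tz)q$, it is regular on $\Z=\Z^0Q$. It is a groupoid morphism over $Z_1$, hence everywhere. Condition (a) holds because $\mu\circ p=\tilde\mu$, and (b) and (c) are inherited from $\nu$.
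\end{proof}

\begin{lem}\label{lem-step}
If $\IC^{j-1}$ has a $T$-model, then so does $\IC^j$.
\end{lem}
\begin{proof}
By Lemma \ref{lem-extend} and Propositions \ref{pro-lift} and \ref{pro-envelope}, we have an affine groupoid $\hZ\rr Z$ with connected source fibres, and a morphism $\hmu:\hZ\to D$. Its Lie algebroid is $\g\oplus T^*Z$, with
$$
\theta_*(x,\alpha)=\lambda(x)+\pi_Z^\sharp\alpha,\qquad\hmu_*(x,\alpha)=x-\lambda^*\alpha.
$$
Identify $\IC^j$ with $N_+\times Z$ by $n=\exp(yE_+)$, where $y=z_j$. Then $T$ acts on $N_+$ by conjugation, and the Poisson structure is $\pi_Z+\partial_y\wedge V$, where $V=y\partial_{h_j}+\delta_j$. Let $L=T^*N_-$, and define
$$
\Z_+=\{(n,b,n')\in N_+\times\hZ\times N_+:\ n^{-1}\hmu(b)\,n'\in L\}\rr N_+\times Z.
$$
Let $\nu_+:\Z_+\to T^*$ be the $T^*$-component of $n^{-1}\hmu(b)n'$.

The groupoid $\Z_+$ is the fibre product over $D$ of $\hZ$ with $\{(n,d,n'):n^{-1}dn'\in L\}$. The $\tau$-fibres of the latter map isomorphically onto the sets $G^*N_-n'^{-1}$. So the transversality argument in the proof of Theorem \ref{thm-global} applies, and $\Z_+$ is an affine groupoid. We verify (a), (b) and (c).

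(a) The Lie algebra of $L$ is Lagrangian. An element of the Lie algebroid of $\Z_+$ at $(n,z)$ is therefore a triple $(\dot y,x,\alpha)$ such that $w=x-\lambda^*\alpha-\dot yE_+$ is orthogonal to
$$
\Ad_n\xi=\xi-y\,\xi(h_j)E_+\quad(\xi\in\ft^*)\qquad\text{and}\qquad\Ad_nE_-=E_-+y\beta-y^2\chi_j(h_j)E_+.
$$
The first condition says that $x=c(E_-+yh_j)$ for some $c\in\IC$. The second then says that $\dot y=-\alpha(V)$. Send this triple to the covector $c\,dy+\alpha$. Its anchor is
$$
-\alpha(V)\partial_y+cV+\pi_Z^\sharp\alpha=(\pi_Z+\partial_y\wedge V)^\sharp(c\,dy+\alpha).
$$
Its image under $\nu_{+*}$ pairs with $h\in\ft$ to give
$$
\la w,\Ad_nh\ra=\la w,\ h-y\chi_j(h)E_+\ra=-c\,y\,\chi_j(h)-\alpha(\partial_h),
$$
as required.

(b) For $z\in Z'$, the map $\hmu$ identifies the isotropy group of $\hZ$ at $z$ with an algebraic subgroup $K_z\subset D$. The kernel of $\nu_+$ on the isotropy group at $(n,z)$ is $K_z\cap nN_-n^{-1}$. As an algebraic subgroup of $\IC$, it is trivial exactly when its Lie algebra is, and by (a) this is a Zariski open condition on $(n,z)\in N_+\times Z'$. The Lie algebra of $K_z$ is isotropic, by the same computation as for $\fk_z$. The span of the vectors $\Ad_nE_-$, $n\in N_+$, is not isotropic. So the condition holds for some $n$.

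(c) Let $(n,b,n')q=(n,\,bq,\,q^{-1}n'q)$. This has the required effect on $\theta$, $\nu_+$ and $\tau$. The source fibre of $\Z_+$ over $(n,z)$ is
$$
F=\{b\in\hZ:\ \theta(b)=z,\ n^{-1}\hmu(b)\in LN_+\}.
$$
The map $(b,t)\mapsto bt$ identifies $(F\times T)/Q$ with the subset of the source fibre of $\hZ$ on which $n^{-1}\hmu(b)\in N_-T_DN_+$. This subset is Zariski open in a connected smooth variety, hence connected. So $Q$ acts transitively on the components of $F$.
\end{proof}

\subsection{The Poisson groupoid over $\IC^m$}

\begin{proof}[Proof of Theorem \ref{thm-CGL}]
The group $Q\subset T^*$ is a $T$-model of a point. By Lemma \ref{lem-step}, $Z=\IC^m$ has a $T$-model $(\Z,\nu)$. It has dimension $2m$, and it remains to construct its Poisson structure.

Let $(x_i)$ and $(\xi^i)$ be dual bases of $\ft$ and $\ft^*$. On the groupoid $Z\times T^*\times Z$ consider the Poisson structure
$$
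\pi_0=(\pi,0,-\pi)+(0,\xi^i,0)\wedge(\partial_{x_i},0,\partial_{x_i}).
$$
It is multiplicative, because the diagonal action of $T$ is by automorphisms of the pair groupoid. It is invariant under
\begin{equation}\label{eq-T-action}
(z,u,z')\mapsto(tz,\ tut',\ t'^{-1}z'),\qquad t,t'\in T,\quad tt'\in Q.
\end{equation}
By Lemma \ref{lem-moment}, the map $J\circ p:\Sigma\to(Z\times T^*\times Z,\pi_0)$ is Poisson.

The local biholomorphisms $\Sigma\to\Z$, $\tz\mapsto p(\tz)q$, with $q\in Q$, cover $\Z$. Every local push-forward of the Poisson structure of $\Sigma$ along one of them is $J$-related to $\pi_0$. By (b), $J$ is an injective immersion on a dense open set. So these push-forwards agree, and define a non-degenerate holomorphic Poisson structure $\pi_\Z$. It is rational, being determined by $\pi_0$, and hence algebraic. It is multiplicative where $J$ is an injective immersion, by the clean intersection argument in the proof of Theorem \ref{thm-global}, and hence everywhere. Thus $(\Z,\pi_\Z)$ is an affine symplectic groupoid over $(\IC^m,\pi)$.

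Apply Propositions \ref{pro-lift} and \ref{pro-envelope} to $T,T^*\subset T_D$. We obtain an affine groupoid $\hZ=(\Z\times T)/Q$ of dimension $2m+\dim T$, with connected source fibres. The maps $\tz\mapsto t\tz t'$ cover \eqref{eq-T-action}, so they preserve $\pi_\Z$. Therefore $0\times\pi_\Z\times0$ descends to $\hZ$, and the second paragraph of the proof of Proposition \ref{pro-envelope-Poisson} shows that $\hZ$ is a Poisson groupoid over $(\IC^m,\pi)$.

The leaves of $\hZ$ are the $T$-translates of the connected components of $\Z$, and by (c) they form one $T$-orbit. The leaf through the identity bisection is the closure of $\Z^0$, which is a connected component of $\Z$ and so is affine. The two projections from its manifold of composable pairs are open maps, so the pairs from $\Z^0$ are dense in that manifold. Hence this leaf is a subgroupoid.
\end{proof}

\end{document}
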